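\documentclass[onecolumn,amsfonts,aps,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\as}{\alpha_{s}}
\newcommand{\xb}{\bar{x}}
\newcommand{\kb}{{\bf k}}
\newcommand{\lb}{{\bf l}}
\newcommand{\pb}{{\bf p}}
\newcommand{\qb}{{\bf q}}

\begin{document}

\title{Cancellation of the collisional jet quenching in $pp$ and $pA$ collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the order-$\as^{2}$ contribution to jet quenching of light partons
in a mini quark-gluon plasma. It comes from elastic collisions and from
refraction of the vacuum shower by the thermal masses. The second effect is
absent from the existing predictions for the modification factor $R_{pp}$.
We show that for thermal gluons the two contributions to the hard parton
spectrum cancel exactly, in all flavor channels and for any path length.
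For thermal quarks the Rutherford and conversion singularities cancel, and we
give the remainder explicitly. The collisional energy loss is thereby replaced
by $\frac{1}{2}\as C_{R}\int dz\,m_{g}^{2}\ln(1.39\,Tz)$, which does not depend
on the jet energy. For $pp$ collisions at RHIC and the LHC this is close to zero.
At fixed $\as=0.3$ the yields of 20 GeV gluons and quarks increase by about
30\% and 12\% relative to a calculation with collisions alone.
\end{abstract}

\maketitle

\section{Introduction}

If a small quark-gluon plasma (QGP) is formed in $pp$ collisions, fast partons
lose energy in it, and the hadron spectrum differs from the perturbative one by
a factor
\beq
R_{pp}=\frac{d\sigma(pp\to hX)/d\pb_{T}dy}{d\sigma_{pert}(pp\to hX)/d\pb_{T}dy}\,.
\label{eq:Rpp}
\eeq
This factor also enters the measured nuclear modification factors,
$R_{AA}=R_{AA}^{st}/R_{pp}$ and $R_{pA}=R_{pA}^{st}/R_{pp}$, where the
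superscript refers to the perturbative baseline. Zakharov \cite{Z14} found
$R_{pp}\sim0.6-0.8$ at $p_{T}\sim10$ GeV within the light-cone path integral
(LCPI) approach \cite{LCPI}, and later refined the calculation and extended it
to light ions \cite{Z21}. The suppression now observed in O+O collisions
\cite{OO} has made the theory of quenching in small systems a quantitative issue.

In \cite{Z14,Z21}, as in other current studies of small systems
\cite{Faraday,Vitev}, the collisional energy loss is added to the loss from
induced radiation \cite{BDMPS,LCPI,GLV}. The collisional term is of order
$\as^{2}T^{2}L\ln E$, where $L$ is the path length and $E$ the parton energy.
The induced term is of order $\as^{3}T^{3}L^{2}$ up to logarithms. The relative
weight of collisions is therefore expected to grow as the fireball shrinks
(for recent calculations of the elastic loss see \cite{JP,DID}).

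There is, however, another effect of order $\as^{2}T^{2}L$. The parton is born
inside the plasma, and forward scattering gives the partons of its vacuum shower
thermal masses for as long as they stay there. This changes the vacuum radiation.
We call the effect refraction. It comprises the Ter-Mikayelian effect and
transition radiation, studied in QCD in \cite{Z02,DG}. It is absent from
\cite{Z14,Z21}, where the masses do not depend on position.

In this paper we show that refraction cancels the collisions. We obtain the
combined order-$\as^{2}$ correction to the parton fragmentation functions (FFs)
for all momentum fractions and light flavors. The resulting net energy loss is
\beq
\Delta E_{0}=\frac{\as C_{R}}{2}\int_{0}^{L}dz\,m_{g}^{2}(z)
\ln\left[\lambda_{g}T(z)z\right]\,,\qquad \lambda_{g}\approx1.39\,.
\label{eq:main}
\eeq
Here $C_{R}$ is the Casimir of the fast parton and $m_{g}$ is the thermal gluon
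mass. The collisional logarithm $\ln(ET/m_{g}^{2})$ is replaced by $\ln(Tz)$,
which is not large in a mini-QGP.

The closest earlier work is that of Gossiaux, Peign\'e, Brandt and Aichelin
\cite{GPBA}, following \cite{PGG}. They treated a heavy quark of mass $M_{Q}$ as
a classical current in a uniform slab, and added the collisional loss with
logarithmic accuracy. They found numerically that the sum is much smaller than
the collisional loss, with an effective delay proportional to $E/(M_{Q}m_{g})$.
The idea that refraction offsets collisions is theirs. Finite-size corrections
to the collisions alone were studied in \cite{finite}. To our knowledge the exact
cancellation of the two spectra, the remainder kernels, Eq.~(\ref{eq:main}) and
the consequences for $R_{pp}$ are new.

\section{Mini-QGP and thermal masses}

A light parton is produced at $z=0$, moves along the $z$ axis, and leaves the
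plasma at $z=L$. We work at weak fixed coupling, with $E\gg T$ and
$E\gg m_{g}^{2}L$. Let $n_{g}$ and $n_{q}=n_{\bar q}$ be the occupation numbers
on the trajectory. The asymptotic thermal masses are \cite{AMY}
\beq
m_{g}^{2}=8\pi\as(C_{A}J_{g}+N_{f}J_{q})\,,\qquad
m_{q}^{2}=8\pi\as C_{F}(J_{g}+J_{q})\,,\qquad
J_{i}=\int\frac{d^{3}p}{(2\pi)^{3}}\frac{n_{i}}{p}\,.
\label{eq:masses}
\eeq
In equilibrium $J_{g}=T^{2}/12$ and $J_{q}=T^{2}/24$. The masses vanish for
$z>L$, and we assume that their squares have bounded variation in $z$.
Along the trajectory the field of a medium parton oscillates with the frequency
$p_{-}=p-p_{z}$. We denote by $\langle\dots\rangle_{p}$ the average over medium
partons weighted by their contribution to the squared mass in question.

For estimates we use the Bjorken fireball of \cite{Z14}:
\beq
T^{3}=T_{0}^{3}\,z/\tau_{0}\quad(z<\tau_{0})\,,\qquad
T^{3}=T_{0}^{3}\,\tau_{0}/z\quad(\tau_{0}<z<L)\,,
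\label{eq:Bj}
\eeq
with $\tau_{0}=0.5$ fm, $N_{f}=2.5$, and $L$ equal to the fireball radius.

\section{Parton splitting in the mini-QGP}

Consider the transition $a\to bc$, where $b$ carries the energy fraction $x$.
We put $\xb=1-x$, $w=x\xb$, $\mu=wE$ and
\beq
M^{2}(z)=\xb m_{b}^{2}+xm_{c}^{2}-wm_{a}^{2}\,.
\label{eq:M}
\eeq
In equilibrium $M^{2}\ge0$ in all channels for $N_{f}\le10$. The splitting
functions $P_{ba}$ are $P_{gq}(x)=P_{qq}(\xb)=C_{F}(1+\xb^{2})/x$,
$P_{gg}=2C_{A}(1-w)^{2}/w$, and $P_{qg}=(x^{2}+\xb^{2})/2$ for each quark or
antiquark.

\subsection{Refraction of the vacuum shower}

Without rescatterings the spectrum in $x$ and in the relative transverse momentum
$\kb$ is \cite{LCPI,Z02}
\beq
\frac{dP}{dx\,d^{2}k}=\frac{\as P_{ba}}{2\pi^{2}}\frac{k^{2}}{4\mu^{2}}
\left|\int_{0}^{\infty}dz\exp\left[\frac{i}{2\mu}\int_{0}^{z}dz'
\big(k^{2}+M^{2}(z')\big)\right]\right|^{2}.
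\label{eq:amp}
\eeq
Write the square as an integral over $z_{1}$ and $z_{2}=z_{1}+\xi>z_{1}$, and
define $\beta=\frac{1}{2}\int_{z_{1}}^{z_{2}}M^{2}dz$. After subtraction of the
vacuum term the square becomes
\[
2\,\mbox{Re}\int_{0}^{L}dz_{1}\int_{0}^{\infty}d\xi\,e^{-ik^{2}\xi/2\mu}
\left(e^{-i\beta/\mu}-1\right).
\]
For $k^{2}+M^{2}>0$ we have
$\mbox{Re}\int_{0}^{\infty}d\xi\,e^{-i(k^{2}+M^{2})\xi/2\mu}=0$. The unity in the
bracket can therefore be replaced by $e^{-iM^{2}(z_{1})\xi/2\mu}$, which removes
the singularity at $\xi=0$. With
$\int d^{2}k\,k^{2}e^{-ik^{2}\xi/2\mu}=-4\pi\mu^{2}/\xi^{2}$ we obtain
\beq
\frac{dP_{ref}}{dx}=\frac{\as P_{ba}}{\pi}\int_{0}^{L}dz_{1}
\int_{0}^{\infty}\frac{d\xi}{\xi^{2}}
\left[\cos\frac{M^{2}(z_{1})\xi}{2\mu}-\cos\frac{\beta}{\mu}\right].
\label{eq:ref}
\eeq
Adding and subtracting unity, and using
$\int_{0}^{\infty}du\,(1-\cos u)/u^{2}=\pi/2$, we find
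\beq
\frac{dP_{ref}}{dx}=-\frac{\as P_{ba}}{4\mu}\int_{0}^{L}dz\,M^{2}(z)+r\,,
\qquad 0\le r\le\frac{\as P_{ba}}{8\pi}\frac{M_{max}^{4}L^{2}}{\mu^{2}}\,.
\label{eq:tail}
\eeq
Here $r$ is the integral of $1-\cos(\beta/\mu)$, and the bound follows from
$\beta\le M_{max}^{2}\min(\xi,L-z_{1})/2$.

Thus the plasma reduces the vacuum radiation by a term linear in $L$. This term
comes from $k^{2}\sim\mu/L\gg M^{2}$, and is unchanged if a common infrared cutoff
mass is added inside and outside the plasma. A change of the nonperturbative cutoff
itself, modeled in \cite{Z02}, is a separate effect which we do not consider.

\subsection{Elastic collisions}

Let both final partons of a $2\to2$ collision be hard, and write
$d\sigma/dt=\pi\as^{2}|{\cal M}|^{2}/s^{2}$. Then $x=-u/s$ and $\xb=-t/s$, the
final-state statistical factors are absent, and the flux factor is $s/2Ep$.
The inclusive spectrum of $b$ is
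\beq
\frac{dP_{col}}{dx}=\frac{\pi\as^{2}}{2E}\int_{0}^{L}dz\sum_{i}d_{i}J_{i}\,
|{\cal M}_{ai\to b}|^{2}\,,
\label{eq:col}
\eeq
where $d_{i}=16$ for gluons and $d_{i}=6$ for each quark or antiquark species.
Both (\ref{eq:tail}) and (\ref{eq:col}) depend on the medium only through $J_{g}$
and $J_{q}$. This is so for any occupation numbers, thermal or not.

We use the standard matrix elements \cite{CKR} and the functions
\[
U=\frac{1+\xb^{2}}{x^{2}}\,,\qquad V=\frac{1+x^{2}}{x}\,,\qquad
Y=x^{2}+\xb^{2}\,.
\]
A bar on $U$ or $V$ means $x\leftrightarrow\xb$. For a gluon target
\beq
|{\cal M}_{qg\to q}|^{2}=\bar U+\tfrac{4}{9}V\,,\quad
|{\cal M}_{qg\to g}|^{2}=U+\tfrac{4}{9}\bar V\,,\quad
|{\cal M}_{gg\to g}|^{2}=\frac{9(1-w)^{3}}{2w^{2}}\,,\quad
|{\cal M}_{gg\to q}|^{2}=Y\left(\frac{1}{6w}-\frac{3}{8}\right).
\eeq
All four expressions have the form
\beq
|{\cal M}_{ag\to b}|^{2}=\frac{P_{ba}}{4w}\,C_{eff}\,,\qquad
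C_{eff}=\xb C_{b}+xC_{c}-wC_{a}\,,
\label{eq:fact}
\eeq
an instance of the known factorization of four-point gauge amplitudes \cite{GHL}.
By (\ref{eq:masses}) and (\ref{eq:M}), the thermal gluons contribute
$8\pi\as J_{g}C_{eff}$ to $M^{2}$. Their contribution to (\ref{eq:col}) is
therefore exactly minus their contribution to the first term of (\ref{eq:tail}).
This holds for all $x$ and in every channel.

The contributions of the thermal quarks are listed in Table I. In the first row,
$U$, $\bar U$ and $Y$ come from the recoil, the leading parton and the
$s$ channel. The constant is the sum of the interference terms in $qq$ and
$q\bar q$ scattering, $\frac{8}{9}(-1/w+x^{2}/\xb+\xb^{2}/x)=-\frac{8}{3}$.

\begin{table}[h]
\caption{Contributions of the thermal quarks to $dP/dx$ in units of
$\kappa=(\pi\as^{2}/E)\int dz\,J_{q}$. A final $q$ stands for the sum over all
quarks and antiquarks.}
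\begin{tabular}{|c|c|c|}
\hline
$a\to b$ & collisions & refraction\\
\hline
$q\to q$ & $\frac{8}{3}N_{f}(U+\bar U+Y)-\frac{8}{3}$
 & $-\frac{8}{3}(N_{f}\bar U+\frac{4}{3}V)$\\
$q\to g$ & $Y(\frac{32}{9w}-8)$ & $-\frac{8}{3}(N_{f}U+\frac{4}{3}\bar V)$\\
$g\to g$ & $6N_{f}(\bar U+\frac{4}{9}V)$ & $-12N_{f}(1-w)^{3}/w^{2}$\\
$g\to q$ & $6N_{f}(U+\frac{4}{9}\bar V)$ & $-2N_{f}Y(\frac{4}{3w}-N_{f})$\\
\hline
\end{tabular}
\end{table}

Using $Y/w=V+\bar V-3$ and $2(1-w)^{3}/w^{2}=U+\bar U+Y+3$, we obtain for the sum
$K_{ba}=dP_{col}/dx+dP_{ref}/dx$ at order $\as^{2}$
\beq
\begin{aligned}
K_{qq}&=\tfrac{8}{3}\kappa\left[N_{f}(U+Y)-\tfrac{4}{3}V-1\right], &
K_{gq}&=\tfrac{8}{3}\kappa\left[-N_{f}U-3Y+\tfrac{4}{3}V-4\right],\\
K_{qg}&=2N_{f}\kappa\left[3U+N_{f}Y-\tfrac{4}{3}V+4\right], &
K_{gg}&=2N_{f}\kappa\left[-3U-3Y+\tfrac{4}{3}V-9\right].
\end{aligned}
\label{eq:K}
\eeq
The functions $\bar U$ and $\bar V$ have dropped out, so all four kernels are
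regular at $x=1$. Both the Rutherford pole $1/\xb^{2}$, responsible for the energy
loss, and the pole $1/\xb$, responsible for flavor conversion, are cancelled.

The poles at $x=0$ describe conversion of the soft radiated partons. They disappear
in the sum over $b$, which is proportional to the polynomial $(N_{f}-3)Y-5$. For
general color factors this polynomial is $(2T_{F}N_{f}-C_{A})Y+3(C_{F}-C_{A})$.
It vanishes in the supersymmetric case $C_{F}=C_{A}=2T_{F}N_{f}$, which is a check
on (\ref{eq:K}).

\subsection{Arbitrary path length}

So far we have treated collisions and forward scattering as instantaneous. This
requires $L\gg1/p_{-}\sim1/T$, which is doubtful for the mini-QGP. We now derive
the cancellation without separating the two processes. This also shows that adding
them involves no double counting.

We assume $\mu\gg T$ and $\mu\gg T^{2}L$. The relevant momenta, $k^{2}\sim\mu/L$
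and $k^{2}\sim\mu p_{-}$, then greatly exceed the transverse momenta of the medium
partons. The medium fields can be taken to depend on $z$ only. In the inclusive
spectrum the evolution after $z_{2}$ drops out by unitarity, and the medium
correction is
\beq
\frac{dP}{dx}=\frac{\as P_{ba}}{\pi}\,\mbox{Re}\int_{0}^{L}dz_{1}
\int_{0}^{\infty}\frac{d\xi}{\xi^{2}}\,(1-G)\,.
\label{eq:G}
\eeq
Here $G$ is the $\kb$-integrated amplitude for propagation between the two
vertices, divided by its vacuum value. Equation (\ref{eq:G}) holds when $1-G$
vanishes faster than $\xi$ at $\xi\to0$. For an instantaneous mass
$1-G\propto\xi$, and the point $\xi=0$ supplies in addition the first term of
(\ref{eq:tail}).

Consider first the thermal gluons, in the gauge $A^{0}=A^{z}$. Their field shifts
the relative momentum, in the kinetic energy and in the vertices, by
$\lb(z)=-g{\bf A}_{\perp}^{n}(z)(\xb T_{b}^{n}-xT_{c}^{n})$. The spin coupling is
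smaller by a factor $T/k$. At second order in the field the color average gives
$(\xb T_{b}-xT_{c})^{2}=C_{eff}$, so $\lb$ can be treated as a real Abelian vector.

Let $\delta\lb$ be the deviation of $\lb$ from its mean over $[z_{1},z_{2}]$.
The Gaussian integral of $(\kb+\lb(z_{1}))\cdot(\kb+\lb(z_{2}))
\exp[-i\int dz(\kb+\lb)^{2}/2\mu]$ gives
\beq
G=\left(1+\frac{i\chi}{\mu}\right)e^{-i\eta/\mu}\,,\qquad
\eta=\frac{1}{2}\int_{z_{1}}^{z_{2}}dz\,\delta\lb^{2}\,,\qquad
\chi=\frac{\xi}{2}\,\delta\lb(z_{1})\cdot\delta\lb(z_{2})\,,
\label{eq:BK}
\eeq
a form familiar from radiation in external fields in QED \cite{BKS}. At second
order $1-G=i(\eta-\chi)/\mu$. This is purely imaginary, and is $O(\xi^{3})$ at
small $\xi$. Hence (\ref{eq:G}) vanishes at order $\as^{2}$ for any $x$, any $L$
and any smooth field profile. The same mechanism removes the single-scattering
term in the oscillator approximation \cite{ZOA}.

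For the thermal quarks we take a soft gluon, $\mu=\omega\ll E$. Let $K$ be its
four-momentum, with $K^{2}=2\omega\Delta$ and $p\cdot K=\omega p_{-}$. The forward
Compton amplitude is proportional to $(p\cdot K)^{2}/[(p\cdot K)^{2}-K^{4}/4]$.
The retarded self-energy is therefore
\beq
\Pi(\Delta)=m^{2}\left\langle\frac{p_{-}^{2}}{p_{-}^{2}-(\Delta+i0)^{2}}
\right\rangle_{p}
=m^{2}\int_{0}^{\infty}d\zeta\,e^{i\Delta\zeta}
\langle p_{-}\sin p_{-}\zeta\rangle_{p}\,,
\label{eq:Pi}
\eeq
where $m^{2}$ is the quark part of $m_{g}^{2}$. The value $\Pi(0)$ is the squared
mass. The pole at $\Delta=-k^{2}/2\omega=-p_{-}$ is the elastic collision. Indeed,
its golden-rule rate
\[
\omega\frac{d\Gamma}{d\omega}=\frac{\as C_{R}}{\pi}\int\frac{dk^{2}}{k^{2}}
\frac{|\mbox{Im}\,\Pi|}{\omega}=\frac{\as C_{R}m^{2}}{2\omega}
\]
agrees with the soft limit of (\ref{eq:col}).

The intermediate hard quark has the same kinetic energy $k^{2}/2\omega$ as the
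gluon, so the free propagation factors out. Integrating the time kernel in
(\ref{eq:Pi}) over two ordered points between $z_{1}$ and $z_{2}$, we get
\beq
1-G=\frac{im^{2}}{2\omega}\left\langle\xi-\frac{\sin p_{-}\xi}{p_{-}}
\right\rangle_{p}.
\label{eq:Gq}
\eeq
This is again purely imaginary and $O(\xi^{3})$. Both properties survive when the
kernel is multiplied by a real density profile. Thus the Rutherford tail is absent
for any $L$.

Equation (\ref{eq:Gq}) also shows the origin of the cancellation. The mass needs a
time $\sim1/p_{-}$ to build up. Keeping only the term $\xi$ produces a contribution
from $\xi=0$ which the full expression does not have, and the collisions remove it.

\section{Energy loss in the mini-QGP}

It remains to treat the endpoint region, in which the parton loses an energy
$\omega<\Lambda$. We choose $\Lambda$ much larger than $T$ and $m_{g}^{2}L$ and
much smaller than $E$. In this section we assume local equilibrium and
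$m_{g}L\gg1$.

\subsection{Refractive and collisional energy loss}

For soft gluons $P_{ba}=2C_{R}/x$, $\mu=\omega$ and $M=m_{g}$. Define
\[
H(\beta)=\int_{0}^{\Lambda}d\omega\left(1-\cos\frac{\beta}{\omega}\right)
=\beta\int_{\beta/\Lambda}^{\infty}du\,\frac{1-\cos u}{u^{2}}\,.
\]
Then $|H'|\le\pi/2$, and $H\to\pi\beta/2$ as $\Lambda\to\infty$. From (\ref{eq:ref})
\beq
\Delta E_{ref}(\Lambda)=\frac{2\as C_{R}}{\pi}\int_{0}^{L}dz_{1}
\int_{0}^{\infty}\frac{d\xi}{\xi^{2}}
\left[H(\beta)-H\big(m_{g}^{2}(z_{1})\xi/2\big)\right].
\eeq
By the bound on $H'$ and the bounded variation of $m_{g}^{2}$, the region
$\xi<\epsilon$ contributes $O(\epsilon)$ uniformly in $\Lambda$. For $\xi>\epsilon$
we take the two terms separately.

In the first term we put $H=\pi\beta/2$. A given point $z$ lies inside
$[z_{1},z_{1}+\xi]$ for a range of $z_{1}$ of length $\min(\xi,z)$, so this term is
\[
\frac{\pi}{4}\int dz\,m_{g}^{2}\int_{\epsilon}^{\infty}d\xi\,
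\frac{\min(\xi,z)}{\xi^{2}}\simeq
\frac{\pi}{4}\int dz\,m_{g}^{2}\left(\ln\frac{z}{\epsilon}+1\right).
\]
In the second we interchange the $\xi$ and $u$ integrations and use
$\int_{0}^{\infty}du\,u^{-2}(1-\cos u)\ln u=\frac{\pi}{2}(1-\gamma)$, where $\gamma$
is Euler's constant. This term is
\[
-\frac{\pi}{4}\int dz\,m_{g}^{2}\left(\ln\frac{2\Lambda}{m_{g}^{2}\epsilon}
+1-\gamma\right).
\]
The cutoff $\epsilon$ cancels. For any profile, up to terms vanishing at large
$\Lambda$,
\beq
\Delta E_{ref}(\Lambda)=-\frac{\as C_{R}}{2}\int_{0}^{L}dz\,m_{g}^{2}
\left(\ln\frac{2\Lambda}{m_{g}^{2}z}-\gamma\right).
\label{eq:Eref}
\eeq

We divide the collisions at a transverse momentum transfer $q_{0}$, with
$m_{g}\ll q_{0}\ll T$. For $q<q_{0}$ the leading-order hard thermal loop results for
the drag and for the $q\to g$ conversion rate are \cite{GMT}
\beq
\frac{dE}{dz}=\frac{\as C_{R}m_{g}^{2}}{2}\ln\frac{q_{0}^{2}}{m_{g}^{2}}\,,\qquad
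\Gamma_{q\to g}=\frac{\as C_{F}m_{q}^{2}}{4E}\ln\frac{q_{0}^{2}}{m_{q}^{2}}\,.
\label{eq:soft}
\eeq
For $q>q_{0}$ the Rutherford rate on partons of given momentum is
$\as C_{R}m_{g}^{2}\,p_{-}dq^{2}/q^{4}$, to be averaged with
$\langle\dots\rangle_{p}$. The energy transfer is
$\omega=(q^{2}+2\pb_{\perp}\cdot\qb)/2p_{-}$, and the term linear in $\qb$ averages
to zero. The statistical correction $\pm n(p)n(p')$ is symmetric under
$p\leftrightarrow p'$, which reverses $\omega$, so it does not affect the mean loss.
We are left with $\frac{1}{2}\as C_{R}m_{g}^{2}\,dq^{2}/q^{2}$ for
$q_{0}^{2}<q^{2}<2p_{-}\Lambda$. Adding (\ref{eq:soft}) gives
\beq
\Delta E_{col}(\Lambda)=\frac{\as C_{R}}{2}\int_{0}^{L}dz\,m_{g}^{2}
\ln\frac{2\Lambda\bar p}{m_{g}^{2}}\,,\qquad
\ln\bar p=\langle\ln p_{-}\rangle_{p}\,.
\label{eq:Ecol}
\eeq

The angular average of $\ln(1-\cos\theta)$ is $\ln2-1$. The average of $\ln(p/T)$ is
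$1-\gamma+\zeta'(2)/\zeta(2)$ for bosons, and is larger by $\ln2$ for fermions. Hence
\beq
e^{\gamma}\bar p=\lambda T\,,\qquad\lambda=2^{1+f}e^{\zeta'(2)/\zeta(2)}\,,
\label{eq:lam}
\eeq
where $f$ is the fraction of the squared mass due to thermal quarks. For $m_{g}^{2}$
we have $f=N_{f}/(6+N_{f})$, which gives $\lambda_{g}=1.39$ at $N_{f}=2.5$. As a
check, continuing the $t$-channel term to $\omega\sim E$ replaces $\ln\Lambda$ by
$\ln E-3/4$. For quark targets this gives the constant
$\frac{1}{6}[\ln16-\gamma+\zeta'(2)/\zeta(2)-\frac{3}{4}]=0.146$ per flavor found in
\cite{PP}.

In the sum of (\ref{eq:Eref}) and (\ref{eq:Ecol}) both $\Lambda$ and the mass under
the logarithm cancel, and we arrive at (\ref{eq:main}). For a uniform plasma
\beq
\Delta E_{0}=\tfrac{1}{2}\as C_{R}m_{g}^{2}L\ln(0.51\,TL)\,.
\eeq

Conversion is treated in the same way. The soft daughter is now a quark, so
$M=m_{q}$ and $P_{gq}=C_{F}$. The refractive probability is therefore
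(\ref{eq:Eref}) with $m_{g}\to m_{q}$ and $C_{R}=C_{F}$, divided by $2E$. Collisions
with $q>q_{0}$ give the rate $(\as C_{F}m_{q}^{2}/4E)\,dq^{2}/q^{2}$ up to
$q^{2}=2p_{-}\Lambda$. The terms $\mp n_{g}n_{q}$ cancel between Compton scattering
and annihilation. The net conversion probabilities are
\beq
W_{q\to g}=\frac{\as C_{F}}{4E}\int_{0}^{L}dz\,m_{q}^{2}\ln(\lambda_{q}Tz)\,,
\qquad W_{g\to q}=\frac{N_{f}}{C_{F}}W_{q\to g}\,,
\label{eq:W}
\eeq
where $\lambda_{q}=1.43$ corresponds to $f=1/3$.

The small-angle formula (\ref{eq:amp}) fails for $\omega\lesssim m_{g}$, and the local
rates fail within a distance $\sim1/m_{g}$ of the ends of the path. These regions give
corrections to (\ref{eq:main}) of order $\as m_{g}$, that is, of relative order
$1/(m_{g}L)$.

\subsection{Effect of multiple scattering}

The mass profile also enters the induced spectrum. We now show that, for soft gluons
and to all orders in opacity, this does not change the high-energy loss.

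The imaginary LCPI potential is
$-i\int d^{2}q\,(d\Gamma/d^{2}q)(1-e^{i\qb\cdot\bm{\rho}})$. It is equivalent to an
average over Poisson-distributed kicks $\qb_{j}$ at points $z_{j}$. For given kicks
$G$ has the form (\ref{eq:BK}) with $\lb(z)=\sum_{z_{j}<z}\qb_{j}$, and the masses
multiply it by $e^{-i\beta/\omega}$. The full spectrum is thus the sum of
(\ref{eq:ref}) and
\beq
\omega\frac{dI_{ind}}{d\omega}=\frac{2\as C_{R}}{\pi}\,\mbox{Re}\int_{0}^{L}dz_{1}
\int_{0}^{\infty}\frac{d\xi}{\xi^{2}}\,e^{-i\beta/\omega}\langle1-G\rangle\,.
\label{eq:ind}
\eeq
A position-independent mass, as in \cite{Z14,Z21}, corresponds to
$\beta=m_{g}^{2}\xi/2$ for all $\xi$.

We assume that $\hat q=\int d^{2}q\,q^{2}d\Gamma/d^{2}q$ is bounded. This holds for
the running-coupling cross section of \cite{Z14}. For given kicks consider
\[
X=\int_{\omega_{1}}^{\omega_{2}}d\omega\left[\cos\frac{\beta}{\omega}
-\cos\frac{\beta+\eta}{\omega}-\frac{\chi}{\omega}\sin\frac{\beta+\eta}{\omega}\right].
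\]
The sine integral obeys $0\le\mbox{Si}(u)<2$ for $u\ge0$, so $|X|\le2(\eta+|\chi|)$.
For $\omega_{1}\to0$ and $\omega_{2}\to\infty$ we have $X\to\frac{\pi}{2}(\eta-\chi)$,
whatever the value of $\beta\ge0$.

A kick at $z_{1}+v\xi$ contributes $(1-v)^{2}q^{2}$ to $\delta\lb^{2}(z_{1})$,
$v^{2}q^{2}$ to $\delta\lb^{2}(z_{2})$, and $\xi v(1-v)q^{2}/2$ to $\eta$. Cross terms
between different kicks average to zero, and $v\xi\le\min(\xi,L)$. With the Schwarz
inequality, both $\langle\eta\rangle$ and $\langle|\chi|\rangle$ are at most
$\hat q_{max}\min(\xi,L)^{2}/2$. This is integrable with the weight $1/\xi^{2}$, so
the limit can be taken under the average and the integrals.

The first moment of (\ref{eq:ind}) is therefore the same for every mass profile. At
high energy, (\ref{eq:main}) simply adds to the usual induced loss.

\section{Medium modification of the inclusive spectra}

\subsection{Medium modified cross sections}

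Let $F_{b}(x)$ be the vacuum yield of hadrons with given $p_{T}$ from a parton $b$ of
energy $xE$. It vanishes for $xE<p_{T}$. Collecting the endpoint terms
(\ref{eq:main}), (\ref{eq:W}) and the kernels (\ref{eq:K}), we obtain for $m_{g}L\gg1$
the order-$\as^{2}$ change of the yield from a parton $a$:
\beq
\delta F_{a}=-\frac{\Delta E_{0}}{E}F_{a}'(1)+W_{a\to a'}\left[F_{a'}(1)-F_{a}(1)\right]
+\int_{0}^{1}dx\sum_{b}K_{ba}(x)\left[F_{b}(x)-xF_{a}(1)\right].
\label{eq:dF}
\eeq
Here $a'$ is the other parton species, and $F_{q}$ is averaged over quarks and
antiquarks. The last subtraction is the virtual term, fixed by energy conservation.
The integral converges because $\sum_{b}K_{ba}$ is a polynomial. Convolving
(\ref{eq:dF}) with the hard cross sections gives the leading $1/p_{T}$ term of
$R_{pp}-1$ at this order. Unlike the collisional term alone, it contains no
$\ln p_{T}$ from the medium.

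To include multiple emission we use independent soft emissions and a steep parton
spectrum $\propto E^{-n}$. The parton suppression factor is then \cite{BDMS}
\beq
R=e^{-S}\,,\qquad S=\int d\omega\,\frac{dI}{d\omega}\left(1-e^{-\nu\omega}\right),
\qquad\nu=n/E\,.
\eeq
The negative refractive term enters $S$ as a correction to the positive vacuum
spectrum. The function $(1-e^{-\nu\omega})/\nu\omega$ decreases from one to zero, so it
is an average of sharp cuts $\theta(\Lambda-\omega)$. The mean value of $\ln\Lambda$ is
$1-\gamma-\ln\nu$. For small $\nu T$ and $\nu m_{g}^{2}L$, collisions alone therefore give
$S_{col}=\nu\Delta E_{col}(e^{1-\gamma}/\nu)$.

Let $R_{rad}$ be the factor due to induced radiation, calculated with constant masses.
The results of Sec.~IV show that the usual product $R_{rad}\,e^{-S_{col}}$ must be
replaced by
\beq
R=R_{rad}\exp\left[-\nu\Delta E_{0}+o(\nu)\right].
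\label{eq:R}
\eeq

\subsection{Predictions for $R_{pp}$}

For the fireball (\ref{eq:Bj}) all the integrals are elementary. Put $y=L/\tau_{0}$,
$I=3y^{1/3}-12/5$, $Q=3y^{1/3}\ln y-9(y^{1/3}-1)$ and
${\cal E}=\frac{1}{2}\as C_{R}m_{g}^{2}(T_{0})\tau_{0}I$. Then
\beq
\Delta E_{0}={\cal E}\left[\ln(\lambda_{g}T_{0}\tau_{0})+\frac{2Q-36/25}{3I}\right],
\qquad
\frac{S_{col}}{\nu}={\cal E}\left[\ln\frac{2e^{1-2\gamma}\lambda_{g}T_{0}}
{\nu m_{g}^{2}(T_{0})}+\frac{Q+9/25}{3I}\right].
\label{eq:closed}
\eeq
Table II gives their values for $\as=0.3$ and the fireball parameters of \cite{Z14}.
We take $E=20$ GeV, which corresponds roughly to hadrons with $p_{T}\sim10$ GeV, and
the representative slopes $n=8$ for RHIC and $n=6$ for the LHC.

\begin{table}[h]
\caption{Values of (\ref{eq:closed}). The energies are in GeV and refer to gluons; for
quarks they should be multiplied by $4/9$. The last two columns give the factor
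multiplying $R_{rad}$ for gluons/quarks, without and with refraction.}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
system & $T_{0}$ (MeV) & $L$ (fm) & ${\cal E}$ & $S_{col}/\nu$ & $\Delta E_{0}$
& $e^{-S_{col}}$ & $e^{-\nu\Delta E_{0}}$\\
\hline
$pp$, 0.2 TeV & 199 & 1.30 & 0.21 & 0.54 & $-0.09$ & 0.81/0.91 & 1.04/1.02\\
$pp$, 2.76 TeV & 217 & 1.44 & 0.27 & 0.75 & $-0.07$ & 0.80/0.90 & 1.02/1.01\\
$pp$, 5.02 TeV & 226 & 1.49 & 0.30 & 0.83 & $-0.06$ & 0.78/0.90 & 1.02/1.01\\
$pp$, 7 TeV & 232 & 1.51 & 0.32 & 0.87 & $-0.06$ & 0.77/0.89 & 1.02/1.01\\
$pPb$, 5.02 TeV & 235 & 1.98 & 0.39 & 1.09 & $-0.01$ & 0.72/0.86 & 1.00/1.00\\
\hline
\end{tabular}
\end{table}

In $pp$ collisions the elastic loss alone would suppress gluons by about 20\% and quarks
by about 10\%. Refraction removes this suppression. The last two terms of (\ref{eq:dF})
are very small: for $F_{b}\propto x^{6}$ and $F_{q}/F_{g}$ between 1 and 3 they are below
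0.5\% at 2.76 TeV. Thus $R_{pp}$ is close to its purely radiative value.

The accuracy of these numbers is limited. In the mini-QGP $m_{g}L\approx2-3$ and
$Tz\lesssim1$, so the constant under the logarithm in (\ref{eq:main}) is only
indicative, and the negative sign of $\Delta E_{0}$ is not significant. Changing the
logarithm by one unit changes $R$ by $8-10$\% for gluons and by about 4\% for quarks.
This is about a third of the effect. The cancellation of the Rutherford tail, which
dominates $S_{col}$, holds for any $L$ by Sec.~III\,C. We have not calculated the
$o(\nu)$ terms in (\ref{eq:R}), or the running of the coupling between the scales
$k^{2}\sim\omega/L$ and $k^{2}\sim\omega T$.

Table II should not be applied as a factor to the curves of \cite{Z14,Z21}. There the
collisional loss is calculated with a running coupling and is included by renormalizing
the temperature. In that scheme our result amounts to using $\Delta E_{0}$ in place of
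$\Delta E_{col}$ in the renormalization condition.

\subsection{Effect on $R_{pA}$ and $R_{AA}$}

The $pPb$ row of Table II corresponds to the largest underlying-event multiplicity
considered in \cite{Z14}, for which the predicted $R_{pPb}$ was below the data.
Collisions alone contribute a factor $0.92$ to $R_{pPb}^{st}/R_{pp}$ for gluons. With
refraction this becomes $0.98$. The change is in the direction required by the data,
although the radiative suppression remains.

For central $Pb+Pb$ collisions, with $T_{0}=420$ MeV and $L=5$ fm, we have
$\int dz\,m_{g}^{2}\approx4.9$ GeV. Equation (\ref{eq:R}) then applies only for
$E\gtrsim100$ GeV, and at lower energies one should use the spectrum (\ref{eq:ref})
directly. In \cite{Z14,Z21} the coupling is fixed from $R_{AA}$. A final numerical
prediction for $R_{pp}$ therefore requires a new fit with refraction included, which we
have not performed.

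\section{Summary}

We have calculated the order-$\as^{2}$ medium correction to the FFs of a light parton
produced in a QGP. Elastic collisions and refraction of the vacuum shower contribute at
the same order and with opposite signs. For thermal gluons they cancel in the hard
spectrum for all $x$, all flavor channels and any path length. For thermal quarks the
Rutherford tail cancels for any path length, and for $TL\gg1$ the complete remainder is
given by the kernels (\ref{eq:K}), which are regular at $x=1$.

For $1/m_{g}\ll L\ll E/m_{g}^{2}$ the net energy loss (\ref{eq:main}) and the product of
$E$ and the conversion probability (\ref{eq:W}) do not depend on the jet energy. At high
energy the net loss adds to the induced loss at any opacity. The term
$\as^{2}T^{2}L\ln E$, usually expected to be most important in small systems, is absent.

For the fireballs expected in $pp$ and $pPb$ collisions the net loss is compatible with
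zero within the accuracy of the calculation. The suppression of light hadrons in these
systems should therefore be attributed almost entirely to induced radiation.

\end{document}
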